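\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\II}{\mathrm{II}}

\title{Bounding Projective Characters in Every Dimension}
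\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\P^N$ be a non-degenerate variety of dimension $n$, and let $\gamma_\lambda$ be the projective character indexed by a partition $\lambda$ of $n$. For every $\lambda$, we show that the least non-zero value of $\gamma_\lambda$ has order $N^{1/e(\lambda)}$, where $e(\lambda)$ is a rational number given by linear algebra in dimension $n$. For smooth varieties, we determine exactly which characters have a lower bound linear in $N$. We also prove that the least degree of the dual hypersurface of a smooth $n$-fold has order $N^{2/n}$ for even $n$ and $N^{4/(n+1)}$ for odd $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

The projective characters of an $n$-dimensional variety $X\subset\P^N$ are classical enumerative invariants. There is one character $\gamma_\lambda(X)$ for each partition $\lambda$ of $n$. It counts the smooth points of $X$ whose tangent space satisfies a general Schubert condition of type $\lambda$. A single row gives the number of pinch points of a general projection to $\P^{2n-1}$, and a single column gives the degree of the dual hypersurface. Cartisano and Patel \cite{CP} proved that $\gamma_2\geq 2N-6$ for smooth non-degenerate surfaces, and in \cite[Section 5]{CP} they asked for the sharp lower bound on each $\gamma_\lambda$.

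We find the sharp bound for every $\lambda$, up to a factor depending only on $n$, when singularities are allowed.

\begin{theorem}\label{thm:intro}
Let $\lambda$ be a partition of $n$ with $\ell$ rows. There are a constant $C=C(n)$ and a rational number $e(\lambda)$ with $1\leq e(\lambda)\leq\max\{1,\lfloor \ell/2\rfloor\}$ such that the following hold.
\begin{enumerate}
\item Every non-degenerate $n$-dimensional variety $X\subset\P^N$ with $\gamma_\lambda(X)\neq0$ satisfies
$$\gamma_\lambda(X)\geq C^{-1}N^{1/e(\lambda)}.$$
\item For every $N\geq\binom{n+2}{2}$, some such variety satisfies $\gamma_\lambda(X)\leq CN^{1/e(\lambda)}$.
\end{enumerate}
\end{theorem}

The exponent is specified in Definition \ref{def:e}. For hooks and rectangles it equals $\max\{1,\lfloor\ell/2\rfloor\}$. The extremal varieties can be singular, so our second theorem concerns the smooth case.

\begin{theorem}\label{thm:smooth}
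Consider smooth non-degenerate $n$-dimensional varieties $X\subset\P^N$.
\begin{enumerate}
\item The non-zero values of $\gamma_\lambda(X)/N$ are bounded away from zero if and only if
\begin{equation}\label{eq:linear}
\lambda_r-\lambda_{r+1}\geq r-2\qquad\text{for all } r<\ell .
\end{equation}
\item For $N\geq 2n+1$, the least degree of a dual hypersurface $X^*$ lies within a factor $C(n)$ of $N^{2/n}$ if $n$ is even, and of $N^{4/(n+1)}$ if $n\geq3$ is odd.
\end{enumerate}
\end{theorem}

\begin{remark} Here is how these statements relate to earlier work.
\begin{enumerate}
\item A linear bound for the one-row character is known, since $\gamma_n$ is a multiple of the degree of the tangent variety. Hernandez Gomez and Russo \cite{HR} bound that degree sharply. For the one-column character, linear bounds are due to Marchionna \cite{Mar} for smooth surfaces and to Fu and Liu \cite{FuLiu} for smooth threefolds. Condition \eqref{eq:linear} holds for every partition with at most three rows.

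\item If $X^*$ is a hypersurface with non-vanishing Hessian, an inequality of Segre and Zak gives $\deg X^*\geq 2(N+1)/(n+2)$; see \cite{Zak} and \cite[Example 6.4]{Tev}. The latter reference records Zak's conjecture that the hypothesis on the Hessian can be dropped. Fu and Liu \cite{FuLiu} report his later observation that the inequality may then fail. Our theorems give the correct order of growth without that hypothesis. Duals of scrolls, which underlie our examples, are a familiar source of vanishing Hessians \cite{GRS}.

\item Our constants are not sharp, and we do not classify the varieties attaining the exact minimum. In the cases they cover, the results just quoted are more precise than ours.
\end{enumerate}
\end{remark}

The induction in \cite{CP} projects from one general point at a time. We instead consider the linear forms vanishing to third order at all $\gamma_\lambda$ solutions of the Schubert problem. Perturbing the problem by such forms cannot create a new solution. This forces them to satisfy first-order differential equations along a moving family of subvarieties. A Brascamp--Lieb inequality for Artinian algebras then yields one such equation on all of $X$, at the cost of $O(\gamma_\lambda^{e(\lambda)})$ linear conditions. After at most $n$ rounds, at most one form is left.

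Section \ref{sec:def} fixes notation, defines the exponent, and states the results we quote. Section \ref{sec:proof} proves Theorem \ref{thm:main}, a more precise form of Theorem \ref{thm:intro}. Section \ref{sec:smooth} treats smooth varieties, and Section \ref{sec:questions} lists what remains open.

\section{Definitions and Conventions}\label{sec:def}

We work over $\CC$, and varieties are reduced and irreducible. The letter $C$ denotes positive constants depending only on $n$. We identify $\lambda$ with its set of boxes $(r,c)$, where $1\leq r\leq\ell$ and $1\leq c\leq\lambda_r$. Column $c$ has length $\lambda'_c$. The partition $\lambda[i]$, possibly empty, is obtained by deleting the first $i$ rows. The symbol $\perp$ denotes the annihilator in the dual space.

Let $X\subset\P^N$ be non-degenerate of dimension $n$, and let $V$ be the space of linear forms. On the smooth locus, let $P$ be the bundle of $1$-jets of $\cO(1)$, with surjective jet maps $j_x:V\to P_x$. After trivializing $\cO(1)$ near $x$, we have $T_x^*X\subset P_x$. The Hessians at $x$ of the forms in $\ker j_x$ make up the second fundamental form $\II_x\subset\Sym^2T^*_xX$.

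\begin{definition}
Put $m_c=n+1+c-\lambda'_c$ for $1\leq c\leq\lambda_1$, and $m=m_{\lambda_1}$. Let
$$\Sigma_x=\{\varphi\in\Hom(\CC^m,P_x)\ :\ \dim\ker(\varphi|_{\CC^{m_c}})\geq c\text{ for all }c\}.$$
Regard $t\in V^m$ as a map $\CC^m\to V$, and set
$$\cI=\{(x,t)\in X_{\mathrm{sm}}\times V^m: j_xt\in\Sigma_x\},\qquad \Gamma_t=\{x:(x,t)\in\cI\}.$$
The \textbf{projective character} $\gamma_\lambda(X)$ is the number of points of $\Gamma_t$ for general $t$.
\end{definition}

This is the usual Schubert condition in matrix form \cite[Chapter 14]{Ful}. The locus $\Sigma_x$ is irreducible of codimension $n$, and its general member satisfies all the conditions with equality. Thus $\cI$ is irreducible of dimension $\dim V^m$, and $\gamma_\lambda$ is the degree of $\cI\to V^m$. For smooth $X$ we have $\gamma_\lambda=\int_X s_\lambda(P)$, where $s_\lambda$ is the Schur function of the Chern roots.

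\begin{definition}\label{def:e}
Let $T$ be an $n$-dimensional vector space, and let $\cQ\subset\Sym^2T^*$ be a linear space of quadrics, viewed as maps $T\to T^*$. Given a subspace $U\subset T$ and a partition $\nu$ with at most $\dim U$ rows, choose general $q_c\in\cQ$ and $u_r\in U$, and put
$$E_\nu(U)=\langle q_c(u_r):(r,c)\in\nu\rangle\subset T^*.$$
We call $\cQ$ \textbf{$\lambda$-regular} if $E_\lambda(T)=T^*$. For a subspace $H\subset T^*$ of dimension $h\geq1$, put
$$\delta(\cQ,H)=h-\dim\big(H\cap E_{\lambda[h+1]}(H^\perp)\big).$$
The \textbf{exponent} $e(\lambda)$ is the maximum of $h/\delta(\cQ,H)$ over all $\lambda$-regular $\cQ$ and all such $H$.
\end{definition}

Lemma \ref{lem:upper} shows that the denominators are positive. We will use two elementary facts.
\begin{itemize}
\item[(A)] For subspaces $U\subset T$ and $E\subset T^*$, a general $q\in\Sym^2T^*$ satisfies $\dim(q(U)+E)=\min\{n,\dim U+\dim E\}$. Indeed, $q$ has maximal rank on $U\times E^\perp$, as one sees using bases of $U$ and $E^\perp$ that extend a basis of their intersection.
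\item[(B)] If $U'\subset U$ has codimension $i$, the general choices can be made so that $E_{\nu[i]}(U')\subset E_\nu(U)$. Moreover, if $\dim E_\nu(U)=|\nu|$, then $\dim E_{\nu[i]}(U')=|\nu[i]|$. Indeed, $E_\nu(U)=\sum_c q_c\langle u_1,\dots,u_{\nu'_c}\rangle$, and a general flag in $U$ cuts out a general flag in $U'$, with dimensions lowered by $i$.
\end{itemize}
By (A), the space of all quadrics is $\lambda$-regular. Taking $H=T^*$ gives $e(\lambda)\geq1$.

To a box $(r,c)\in\lambda$ we attach three numbers:
$$R=r-1,\qquad b=\lambda_r-c+1,\qquad S=\#\{(r',c')\in\lambda: r'\geq r,\ c'\geq c\}.$$
Thus the part of $\lambda$ weakly southeast of the box has $S$ boxes and $b$ columns, and there are $R$ rows above it. With maxima taken over all boxes, define
$$e_-(\lambda)=\max\Big\{1,\ \frac{R}{b+\max\{R-S,0\}}\Big\},\qquad e_+(\lambda)=\max\Big\{1,\ \frac{\min\{R,S\}}{b}\Big\}.$$

\begin{theorem}\label{thm:main}
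Assertions (1) and (2) of Theorem \ref{thm:intro} hold for the exponent of Definition \ref{def:e}. Furthermore,
$$e_-(\lambda)\leq e(\lambda)\leq e_+(\lambda)\leq\max\{1,\lfloor\ell/2\rfloor\}.$$
\end{theorem}

The bounds $e_-$ and $e_+$ agree whenever $e_+$ equals $1$ or is attained at a box with $S\geq R$. For a hook or a rectangle, the last box of row $\lfloor\ell/2\rfloor+1$ gives the value stated in the introduction.

The proof is an induction over subspaces of $V$, for which we fix the following notation.

\begin{setting}[The Subsystem Setting]\label{setting}
Assume $\gamma=\gamma_\lambda(X)\neq0$. Let $V'\subset V$ be a subspace. Its \emph{jet rank} is the dimension of $I_x=j_x(V')$ at a general point $x$. Suppose that the jet rank is $w+1\geq2$, and trivialize $\cO(1)$ by a non-zero $z\in V'$. The ratios $f/z$, for $f\in V'$, generate a field of transcendence degree $w$. Let $W$ be a smooth model of its algebraic closure in $\CC(X)$.

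After shrinking, we obtain a smooth surjection $\pi:X^\circ\to W$ with irreducible fibers $F_y$, defined on a dense open subset $X^\circ\subset X_{\mathrm{sm}}$. We regard $V'$ as a space of functions on $W$. We may assume that it generates the bundle $J$ of $1$-jets of functions, so that $I_x=J_{\pi(x)}$. Put
$$\cZ=\{(x,t,g)\in X^\circ\times V^m\times (V')^m:(x,t+g)\in\cI\}.$$
This variety is irreducible, and so are its fibers $\cZ_y$ over $W$. It dominates $V^m$ through $t$, with fibers $\cZ_t$. For a general point $\alpha=(x,t,g)$ with $\pi(x)=y$, let $T_\alpha\subset T_yW$ be the image of the tangent space to $\cZ_t$ at $\alpha$.
\end{setting}

We quote four standard results.

\begin{theorem}[Geometric Brascamp--Lieb inequality {\cite{Bar}, \cite[Proposition 2.8]{BCCT}}]\label{thm:BL}
Let $\Pi_s$ be finitely many orthogonal projections of a Euclidean space, and let $p_s>0$ satisfy $\sum p_s\Pi_s=\mathrm{Id}$. Then $\int\prod(\rho_s\circ\Pi_s)^{p_s}\leq\prod(\int\rho_s)^{p_s}$ for all non-negative integrable functions $\rho_s$ on the images of the $\Pi_s$.
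\end{theorem}

\begin{theorem}[Biduality {\cite[Chapter 1]{GKZ}}]\label{thm:bidual}
Let $x$ be a general point of a projective variety $Y$, and let $s$ be a general linear form whose restriction to $Y$ is singular at $x$. The contact locus of $s$ is a linear space, and its tangent space at $x$ is the kernel of the Hessian of $s|_Y$. The tangent space at $s$ to the cone over $Y^*$ consists of the forms vanishing on this contact locus.
\end{theorem}

\begin{theorem}[Free lines {\cite[II.3]{Kol}}]\label{thm:free}
Let $X\subset\P^N$ be smooth, and let $x\in X$ be general. Every line $\Lambda\subset X$ through $x$ has normal bundle $\cO(1)^{p}\oplus\cO^{n-1-p}$ for some $p$. Its deformations, with or without $x$ fixed, are unobstructed.
\end{theorem}

\begin{theorem}[Fulton--Lazarsfeld \cite{FL}]\label{thm:FL}
If $\mathcal E$ is an ample vector bundle and $\nu$ has at most $\operatorname{rk}\mathcal E$ rows, then $s_\nu(\mathcal E)$ has positive degree on every projective subvariety of dimension $|\nu|$.
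\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the combinatorial estimate. We then build the inductive step, Proposition \ref{prop:descent}, and finish with the examples.

\begin{lemma}\label{lem:upper}
If $\cQ$ is $\lambda$-regular and $\dim H=h\geq1$, then $\delta(\cQ,H)\geq h/e_+(\lambda)$.
\end{lemma}

\begin{proof}
Put $\nu=\lambda[h]$. By (B), the covectors $q_c(u_r)$ spanning $E_\nu(H^\perp)$ are independent. Order the boxes of $\nu$ row by row. Let $\Xi$ be the set of boxes whose covector lies in the span of $H$ and the earlier covectors. Then $|\Xi|=\dim(H\cap E_\nu(H^\perp))\leq h$.

Suppose $(r,c)\in\Xi$. Since the $q_c$ and $u_r$ are general, permuting them preserves ranks modulo $H$. If $(r+1,c)\in\nu$, exchanging $u_r$ and $u_{r+1}$ shows that $(r+1,c)\in\Xi$. If $(r,c+1)\in\nu$, exchanging $q_c$ and $q_{c+1}$ preserves the set of boxes preceding $(r,c)$, so $(r,c+1)\in\Xi$. Hence $\nu\setminus\Xi$ is a partition.

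Let $\Xi$ meet $k$ columns. The diagram of $\lambda[h+1]$ is obtained from $\nu$ by removing the bottom box of every column, so it contains $|\Xi|-k$ boxes of $\Xi$. The covectors of its other boxes are independent modulo $H$. Therefore $\delta(\cQ,H)\geq h-|\Xi|+k$.

Now view $\Xi$ inside $\lambda$, below row $h$. Its edge-connected components occupy disjoint sets of columns. Take a component with top row $r$ and leftmost column $c$, and let $R,S,b$ belong to the box $(r,c)$. The component meets exactly $b$ columns and has at most $\min\{h,S\}\leq\min\{R,S\}\leq e_+b$ boxes. Summing gives $|\Xi|\leq e_+k$. Thus $\delta\geq h-|\Xi|+|\Xi|/e_+\geq h/e_+$.
\end{proof}

The first part of the next lemma is classical for a single row or column; see \cite{GH}.

\begin{lemma}\label{lem:tangent}
\leavevmode
\begin{enumerate}
\item We have $\gamma_\lambda(X)\neq0$ if and only if $\II_x$ is $\lambda$-regular for general $x$.
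\item In Setting \ref{setting}, regard $T_y^*W$ as a subspace of $T_x^*X$ and take $\cQ=\II_x$. For general $\alpha$,
$$T_\alpha^\perp=T_y^*W\cap E_{\lambda[w+1]}(T_xF_y).$$
\item If $y$ is general and $H\subset T_y^*W$ is any subspace, then $\dim H|_{T_\alpha}\geq\dim H/e(\lambda)$ for general $\alpha\in\cZ_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x,t)\in\cI$ be general and put $\varphi=j_xt$. Choose vectors $k_c\in\CC^m$ such that $k_1,\dots,k_c$ is a basis of $\ker(\varphi|_{\CC^{m_c}})$ for each $c$. Put $K_c=\varphi(\CC^{m_c})^\perp\subset P_x^*$, a space of dimension $\lambda'_c$. A tangent vector $\psi$ to $\Sigma_x$ at $\varphi$ must satisfy $\psi(k_c)\in K_c^\perp$ for all $c$. These are $n$ independent conditions, so they define the tangent space. Let $q_c\in\II_x$ be the Hessian of $t(k_c)$. The tangent space to $\cI$ is then given by
\begin{equation}\label{eq:tangent}
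q_c(\dot x)+j_x\dot t(k_c)\in K_c^\perp\qquad\text{for all }c.
\end{equation}
The flag $(K_c)$ is general, because $\Sigma_x$ is invariant under $\mathrm{GL}(P_x)$. With $\varphi$ fixed, we may add to $t$ any map $\CC^m\to\ker j_x$, so the $q_c$ are general as well.

For $\dot t=0$, equations \eqref{eq:tangent} say that $\dot x$ is killed by $E_\lambda(T_xX)$, formed with the image of the flag in $T_xX$. So $\cI\to V^m$ is generically unramified exactly when $\II_x$ is $\lambda$-regular. This proves (1).

For (2), apply \eqref{eq:tangent} at $(x,t+g)$ with $\dot t$ ranging over $(V')^m$. The jets $j_x\dot t(k_c)$ are then arbitrary elements of $I_x$. Hence $\dot x$ comes from a tangent vector to $\cZ_t$ exactly when each $q_c(\dot x)$ kills $K_c\cap I_x^\perp$. The projection $P_x^*\to T_xX$ identifies $I_x^\perp$ with $T_xF_y$. The spaces $K_c\cap I_x^\perp$ form a general flag there, with dimensions $\max\{0,\lambda'_c-w-1\}$. This gives (2).

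For (3), let $h=\dim H\geq1$. The subspace $T_xF_y\subset H^\perp$ has codimension $w-h$. By (B) we may arrange that $E_{\lambda[w+1]}(T_xF_y)\subset E_{\lambda[h+1]}(H^\perp)$. So $\dim H|_{T_\alpha}\geq\delta(\II_x,H)\geq h/e(\lambda)$.
\end{proof}

In Setting \ref{setting}, for general $t$, let $U_t\subset V'$ consist of the forms vanishing to order at least $3$ at every point of $\Gamma_t$. Its codimension in $V'$ is at most
$$B=\binom{n+2}{2}\gamma.$$

\begin{lemma}\label{lem:key}
If $t$ is general and $(x,t,g)\in\cZ$, then $j_x(U_t)\neq I_x$.
\end{lemma}

\begin{proof}
We claim that $\Gamma_{t+g'}=\Gamma_t$ for every $g'\in U_t^m$. At a point of $\Gamma_t$, the tuples $t$ and $t+g'$ have the same $2$-jet. By \eqref{eq:tangent}, that point is an isolated point of $\Gamma_{t+g'}$. Extend $\cI\to V^m$ to a proper morphism from a variety containing $\cI$ as an open subset. Its Stein factorization is finite of degree $\gamma$ over the normal variety $V^m$, so every fiber has at most $\gamma$ connected components. We have found $\gamma$ isolated points in the fiber over $t+g'$, and the claim follows.

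If $j_x(U_t)=I_x$, choose $g'\in U_t^m$ with $j_xg'=j_xg$. Then $x\in\Gamma_{t+g'}=\Gamma_t$. But then $j_x(U_t)=0$, a contradiction.
\end{proof}

We next prove two algebraic statements. The first is a Brascamp--Lieb inequality for Artinian algebras. The choice of metric in its proof is modeled on \cite{BCCT}, and the function $\rho$ is the Husimi function of quantum mechanics. Closely related inequalities for the entropy of bosonic states appear in \cite{BSW, DT}.

\begin{proposition}\label{prop:BL}
Let $T$ be a vector space of dimension $w$, and let $A\neq0$ be a finite-dimensional graded quotient algebra of $\Sym T$. Let $(T_\alpha)$ be an irreducible algebraic family of subspaces of $T$, each generating a subalgebra of $A$ of dimension at most $B_0$. Let $e\geq1$. Suppose that every subspace $H\subset T^*$ satisfies $\dim H|_{T_\alpha}\geq\dim H/e$ for general $\alpha$. Then
$$\dim A\leq(2^wB_0)^e.$$
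\end{proposition}

\begin{proof}
We may assume $w\geq1$.

\textbf{Step 1: a metric.} Choose general members $T_1,\dots,T_M$ of the family, with $M$ large. For fixed $H$, the members violating the hypothesis form a proper closed subset, and $H$ depends on at most $w^2$ parameters. By a dimension count, each $H$ violates the inequality for at most $w^2$ of the $T_i$. With $k=(M-w^2)/e-1>0$, we get
\begin{equation}\label{eq:slope}
\sum_i\dim H|_{T_i}\geq(k+1)\dim H\qquad\text{for all }H\subset T^*.
\end{equation}
Fix a Hermitian metric $G_0$ on $T$. For another metric $G$, set
$$\Psi(G)=\sum_i\log\det\big((G_0+G)|_{T_i}\big)-k\log\det G,$$
with determinants taken relative to $G_0$.

We show that $\Psi$ has a minimum. Write $G=\sum_l\exp(\mu_l)|x_l|^2$, where $(x_l)$ is a $G_0$-orthonormal basis of $T^*$ and $\mu_1\geq\dots\geq\mu_w$. Call a tuple of subsets $J_i\subset\{1,\dots,w\}$ with $|J_i|=\dim T_i$ admissible if $\sum_i|J_i\cap[1,l]|\geq(k+1)l$ for all $l$. Its weight is $\prod_i\|\bigwedge_{l\in J_i}x_l|_{T_i}\|^2$. By \eqref{eq:slope}, the sets of indices at which $\dim\langle x_1,\dots,x_l\rangle|_{T_i}$ jumps form an admissible tuple of positive weight. The largest admissible weight is continuous on the compact set of orthonormal bases, so it is at least some $\epsilon>0$. The Cauchy--Binet formula and summation by parts now give
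$$\Psi(G)\geq(k+1)\sum_l\max\{\mu_l,0\}-k\sum_l\mu_l+\log\epsilon.$$
The right side tends to infinity with $\max|\mu_l|$, so the minimum exists.

Give $T$ the minimizing metric $G$. The vanishing of $d\Psi$ reads $\sum_iA_i=k\,\mathrm{Id}$. Here $A_i$ is $(\mathrm{Id}+G_0|_{T_i})^{-1}$ on $T_i$ and is zero on the orthogonal complement. The eigenvalues of $A_i$ lie in $[0,1]$. So $A_i$ is a combination of orthogonal projections onto subspaces of $T_i$, with positive coefficients of sum at most $1$. We obtain
$$\sum_sp_s\Pi_s=\mathrm{Id},\qquad 1\leq p:=\sum_sp_s\leq M/k,$$
where the image of each $\Pi_s$ generates a subalgebra of dimension at most $B_0$.

\textbf{Step 2: a density.} Let $\Sym T$ act by differentiation on the polynomial functions on $T$. Let $\cF$ be the space of polynomials killed by the ideal of $A$. It has dimension $d=\dim A$ and is stable under translations and dilations. Its restriction $\cF_s$ to the image of $\Pi_s$ is dual to the subalgebra generated by that image, so $\dim\cF_s\leq B_0$.

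On each subspace of $T$, normalize Lebesgue measure so that $\exp(-|\xi|^2)$ has integral $1$. This Gaussian defines an inner product on polynomials. For an orthonormal basis $(f_i)$ of $\cF$, put
$$\rho(\xi)=\exp(-|\xi|^2)\sum_i|f_i(\xi)|^2,$$
and define $\rho_s$ from $\cF_s$ in the same way. Then $\int\rho=d$ and $\int\rho_s\leq B_0$.

The sum $\sum|f_i(\xi)|^2$ increases with the space of polynomials, and it equals $\exp(|\xi|^2)$ for the space of all polynomials. By translation invariance, $\cF$ lies in the tensor product of $\cF_s$ with the polynomials on $\ker\Pi_s$. Hence $\rho\leq1$ and $\rho\leq\rho_s\circ\Pi_s$. Our normalization of measures does not affect Theorem \ref{thm:BL}, since $\sum p_s\operatorname{rk}\Pi_s=w$. That theorem gives
\begin{equation}\label{eq:moment}
\int\rho^{p+1}\leq\int\rho^p\leq B_0^p.
\end{equation}

\textbf{Step 3: a lower bound.} We claim that $\int\rho^2\geq2^{-w}d$. The polynomials $F_i(\xi,\eta)=f_i((\xi+\eta)/\sqrt2)$ are unit vectors in $\cF\otimes\cF$. View them as $d\times d$ matrices. The Hermitian matrix $\Theta=\sum F_iF_i^*$ has trace $d$, so $\tr\Theta^2\geq d$. On the other hand,
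$$\tr(F_iF_i^*F_jF_j^*)=\big\langle F_i(\xi,\eta)F_j(\xi',\eta'),\ F_i(\xi',\eta)F_j(\xi,\eta')\big\rangle.$$
Introduce the orthonormal variables
$$\zeta=\tfrac12(\xi+\eta+\xi'+\eta'),\quad\zeta_1=\tfrac12(\xi+\eta-\xi'-\eta'),\quad\zeta_2=\tfrac12(\xi'+\eta-\xi-\eta').$$
The two polynomials in the inner product become $f_i((\zeta+\zeta_l)/\sqrt2)f_j((\zeta-\zeta_l)/\sqrt2)$ for $l=1,2$. By the mean value property, integrating over $\zeta_1$ and $\zeta_2$ sets them equal to zero. What remains is $2^w\int|f_if_j|^2\exp(-2|\xi|^2)$. Thus $\tr\Theta^2=2^w\int\rho^2$, proving the claim.

Jensen's inequality for the probability density $\rho/d$ now gives $\int\rho^{p+1}\geq2^{-wp}d$. By \eqref{eq:moment}, $d\leq(2^wB_0)^{M/k}$. Finally, $M/k\to e$ as $M\to\infty$.
\end{proof}

The second statement is a differentiation argument in the spirit of the Grauert--M\"ulich theorem.

\begin{lemma}\label{lem:GM}
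Let $\dim T=w$, and let $M$ be a graded quotient module of $\Sym T\otimes D$, where $D$ is a vector space of dimension $k\geq1$. Let $(T_\alpha,\theta_\alpha)$ be an irreducible algebraic family, with $T_\alpha\subset T$ a subspace and $\theta_\alpha\in D$. Suppose that the $\theta_\alpha$ span $D$, and that $\Sym(T_\alpha)\theta_\alpha\subset M$ has dimension at most $B$. Then for general $\alpha$, the image of $\Sym T_\alpha$ in $\Sym T/\Ann M$ has dimension at most $k^wB$.
\end{lemma}

\begin{proof}
Let $\mathfrak a_\alpha\subset\Sym T_\alpha$ be the annihilator of $\theta_\alpha$. It is a homogeneous ideal of colength at most $B$. Near a general $\alpha$, its graded pieces form vector bundles. Let $M_i$ be the submodule generated by the partial derivatives of $\theta_\alpha$ with respect to $\alpha$ of order at most $i$, and put $M_{-1}=0$. At a general point, the spans of these derivatives increase strictly until they fill $D$. So $M_{k-1}=M$.

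Any $f\in\mathfrak a_\alpha$ extends to a local family with $f_\alpha\theta_\alpha=0$. Differentiating this identity gives $\mathfrak a_\alpha M_i\subset M_{i-1}$. Hence $\mathfrak a_\alpha^kM=0$.

It remains to bound the colength of $\mathfrak a_\alpha^k$. Fix a term order. If a monomial $x^u$ is not in the initial ideal of $\mathfrak a_\alpha^k$, then $x^{\lfloor u/k\rfloor}$ is not in the initial ideal of $\mathfrak a_\alpha$. There are at most $k^wB$ such exponents $u$.
\end{proof}

We come to the inductive step. The subspace $T_0$ in its statement is zero until Section \ref{sec:smooth}.

\begin{proposition}\label{prop:descent}
In Setting \ref{setting}, let $1\leq e\leq n$. Suppose that for general $y\in W$ there is a subspace $T_0\subset T_yW$ such that
\begin{enumerate}
\item $T_0$ is spanned by tangent vectors to smooth curve germs $Y$ through $y$ for which the jet map $V'\to H^0(Y,J|_Y)$ has rank at most $2n$;
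\item every subspace $H\subset T_0^\perp$ satisfies $\dim H|_{T_\alpha}\geq\dim H/e$ for general $\alpha\in\cZ_y$.
\end{enumerate}
Then $V'$ contains a subspace of smaller jet rank and of codimension at most $C\gamma^e$.
\end{proposition}

\begin{proof}
For $\alpha=(x,t,g)$ over $y$, let $D_\alpha\subset J_y^*$ be the annihilator of $j_x(U_t)$. It is non-zero by Lemma \ref{lem:key}. Replace $\cZ$ by a dense open subset on which the map to $V^m$ is smooth and the spaces $T_\alpha$ and $D_\alpha$ form vector bundles. After shrinking $W$, the spaces
$$D_y=\sum_{\alpha\in\cZ_y}D_\alpha$$
form a non-zero subbundle $D\subset J^*$, of rank $k\leq n+1$. Let $V''$ be the kernel of $V'\to H^0(W,D^*)$, and let $\overline V$ be its image. The jets of $V''$ lie in $D^\perp$, so $V''$ has smaller jet rank. We must bound $\dim\overline V$.

Fix a general $y$ and put $T=T_yW$. Let $\cF$ be the space spanned by the lowest-order Taylor terms at $y$ of elements of $\overline V$. It is a graded space of $D_y^*$-valued polynomials on $T$, of dimension $\dim\overline V$.

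The space $\cF$ is stable under differentiation. This is Cartan's prolongation property (see \cite{GH}), and we recall the proof. Since $y$ is general, an element of $\overline V$ vanishing to order $i$ at $y$ extends to a holomorphic family $f_{y'}\in\overline V$ vanishing to order $i$ at nearby points $y'$. Differentiate in $y'$ along $v\in T$. The result vanishes to order at least $i-1$, and its term of degree $i-1$ is $-\partial_v$ of the original lowest-order term.

It follows that $M=\cF^*$ is a graded quotient module of $\Sym T\otimes D_y$. Let $Y$ be a germ of a submanifold through $y$, and let $\tilde\theta$ be a section of $D|_Y$ with value $\theta$ at $y$. We claim that
\begin{equation}\label{eq:restrict}
\dim\big(\Sym(T_yY)\,\theta\big)\leq\dim\{\langle\tilde\theta,f|_Y\rangle:f\in\overline V\}.
\end{equation}
Indeed, the space on the left is dual to $\langle\theta,\cF\rangle|_{T_yY}$. Each non-zero homogeneous element of the latter is the lowest-order term of a function on the right.

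Let $\alpha=(x,t,g)\in\cZ_y$ and $\theta\in D_\alpha$. Choose a germ of a submanifold of $\cZ_t$ through $\alpha$ that maps isomorphically onto a germ $Y\subset W$ with $T_yY=T_\alpha$. Along it, extend $\theta$ to a section $\tilde\theta$ of the bundle $(D_\beta)$. As $t$ is constant on this germ, $\tilde\theta$ kills the jets of $U_t$ along all of $Y$. So \eqref{eq:restrict} gives $\dim\Sym(T_\alpha)\theta\leq B$.

The pairs $(\alpha,\theta)$ form an irreducible family, and the vectors $\theta$ span $D_y$. By Lemma \ref{lem:GM}, a general $T_\alpha$ generates a subalgebra of dimension at most $k^wB$ in $A=\Sym T/\Ann M$.

If $v$ is tangent to one of the curve germs in (1), then \eqref{eq:restrict} gives $v^{2n}\theta=0$ for all $\theta\in D_y$. So $v^{2n}=0$ in $A$, and therefore $\dim A\leq(2n)^n\dim A/T_0A$. By (2), Proposition \ref{prop:BL} applies to $A/T_0A$ and the images of the general $T_\alpha$ in $T/T_0$. We conclude that
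$$\dim\overline V=\dim M\leq k\dim A\leq k(2n)^n(2^wk^wB)^e\leq C\gamma^e.\qedhere$$
\end{proof}

The last three lemmas supply the examples.

\begin{lemma}\label{lem:extremal}
For every $N\geq\binom{n+2}{2}$ there is a non-degenerate $n$-dimensional variety $X\subset\P^N$ with $0<\gamma_\lambda(X)\leq CN^{1/e(\lambda)}$.
\end{lemma}

\begin{proof}
Fix $\cQ$ and $H$ with $e(\lambda)=h/\delta$, where $\delta=\delta(\cQ,H)$. Adding $\Sym^2H$ to $\cQ$ preserves regularity and does not change $\delta$, so assume $\Sym^2H\subset\cQ$. For $a\geq2$, consider the space of polynomial functions on $T$ given by
$$V_a=\CC+T^*+\cQ+\Sym^{\leq a}H.$$
Choose $V$ of dimension $N+1$ with $V_2\subset V\subset V_a$ and $a\leq CN^{1/h}$. Let $X$ be the closure of the image of $T$ under $V$. Then $T$ is an open subset of $X$, and $\II_x=\cQ$ at each of its points. By Lemma \ref{lem:tangent}(1), $\gamma_\lambda(X)\neq0$.

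Apply Setting \ref{setting} to the fixed variety defined by $V_2$, with $V'=\CC+H$, $X^\circ=T$ and $W=H^*$. For general $t\in V_2^m$, the fiber $\cZ_t$ has pure dimension $d=m(h+1)$. By Lemma \ref{lem:tangent}(2), its image in $W$ has dimension $\delta$. Let $\overline{\cZ}_t$ be its closure in $\P^{n+d}\times\P^h$, using $(x,g)$ as affine coordinates on the first factor and $\pi(x)$ on the second. The multidegrees of $\overline{\cZ}_t$ are independent of $a$ and of the general $t$.

A general element of $V^m$ has the form $t+f$, with $t\in V_2^m$ general and $f\in(\Sym^{\leq a}H)^m$. A point $x\in T$ lies in $\Gamma_{t+f}$ exactly when $(x,t,g)\in\cZ_t$, where $g$ is the first-order Taylor polynomial of $f$ at $\pi(x)$. This condition on $g$ consists of $d$ equations of bidegree at most $(1,a)$. Let $\eta_1,\eta_2$ be the two hyperplane classes. Since $\eta_2^{\delta+1}\cdot[\overline{\cZ}_t]=0$, B\'ezout's bound for isolated solutions gives
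$$\gamma_\lambda(X)\leq(\eta_1+a\eta_2)^d\cdot[\overline{\cZ}_t]\leq Ca^\delta\leq CN^{\delta/h}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:scroll}
Suppose that a box of $\lambda$ has $S\leq R$. For every $N\geq2n+1$ there is a smooth non-degenerate $n$-dimensional variety $X\subset\P^N$ with $0<\gamma_\lambda(X)\leq CN^{(R-S+b)/R}$.
\end{lemma}

\begin{proof}
Let the box be $(R+1,c+1)$. For $a\geq3$, put $\mathcal E=\cO(a)\oplus\cO(3)^{\oplus(n-R+c)}$ on $\P^R$. Embed the bundle of rank-one quotients of $\mathcal E$ by its tautological line bundle $L$, and let $X$ be its intersection with $c$ general quadrics. Then $X$ is smooth and non-degenerate of dimension $n$, in a projective space of dimension at least $\binom{a+R}{R}$.

Let $\eta$ be the pullback of the hyperplane class of $\P^R$. Then $\int_X\eta^iL^{n-i}$ is positive and at most $Ca^{R-i}$ for $i\leq R$, and it vanishes for $i>R$. The relative Euler sequence and the conormal sequence give $[P]=[\mathcal E]+[\Omega_{\P^R}\otimes L]-c[L^{-1}]$. Hence
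$$\gamma_\lambda(X)=\sum_{\nu\subset\mu\subset\lambda}\int_X s_{\lambda/\mu}(\mathcal E)\,s_{\mu'/\nu'}(L^{\oplus c})\,s_\nu(\Omega_{\P^R}\otimes L).$$

In a non-zero term, $\nu$ has at most $R$ rows and $\mu/\nu$ has at most $c$ boxes in each row. So $\lambda/\mu$ contains the $S$ boxes weakly southeast of our box. If $i=|\lambda/\mu|$, it follows that $\lambda/\mu$ meets at most $i-(S-b)$ columns. Now $s_{\lambda/\mu}(\mathcal E)=s_{\lambda/\mu}(a,3,\dots,3)\eta^i$, and the degree of this coefficient in $a$ is at most the number of columns. The other factors are polynomials in $\eta$ and $L$ independent of $a$. Thus $\gamma_\lambda(X)\leq Ca^{R-S+b}$.

The bundle $\Omega_{\P^R}\otimes L$ is ample on $X$, because $\Omega_{\P^R}(2)$ is globally generated and $L-2\eta$ is ample. By Theorem \ref{thm:FL}, every term is non-negative. Take $\nu$ to be the first $R$ rows of $\lambda$, and $\mu$ to be the complement of the $S$ southeast boxes. This term is positive, since $S\leq R$ and $\lambda/\mu$ has at most $n-R$ rows.

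Finally, choose $a\leq CN^{1/R}$ so that the ambient dimension is at least $N$, and project isomorphically to $\P^N$. This does not change $\int_Xs_\lambda(P)$.
\end{proof}

\begin{lemma}\label{lem:largeS}
If a box of $\lambda$ has $S>R\geq1$, then $e(\lambda)\geq R/b$.
\end{lemma}

\begin{proof}
Let the box be $(R+1,c_0)$. Write $T^*=H\oplus H'\oplus H''$, with summands of dimensions $R$, $S-R$ and $n-S$. Put $\cQ_0=H\cdot T^*+\Sym^2H'$. Let $u_1,\dots,u_R$ be a basis of $(H'\oplus H'')^\perp$, and let $u_{R+1},\dots,u_\ell$ be general in $H^\perp$. For $c\geq c_0$, choose general $q_c\in\cQ_0$.

The $S$ covectors $q_c(u_r)$ with $r>R$ and $c\geq c_0$ lie in $H\oplus H'$. Their $H'$-components span $H'$, by (A). Their $H$-components can be changed arbitrarily by adding elements of $H\cdot T^*$ to the $q_c$. So they form a basis of $H\oplus H'$. There are at most $n-S$ covectors with $r\leq R$ and $c\geq c_0$. Their $H''$-components can also be prescribed arbitrarily, so these components are independent for general $q_c$. By (A), there are quadrics $q_1,\dots,q_{c_0-1}$ for which all the $q_c(u_r)$, $(r,c)\in\lambda$, form a basis. Thus $\cQ=\cQ_0+\langle q_1,\dots,q_{c_0-1}\rangle$ is $\lambda$-regular.

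Now form $E=E_{\lambda[R+1]}(H^\perp)$ from general quadrics of $\cQ$. Subtracting combinations of the first $c_0-1$ quadrics from the others does not change $E$, and it lets us assume that the others lie in $\cQ_0$. Then $E$ contains $S-b$ covectors in $H\oplus H'$, and they are independent by (B). Hence $\dim(E\cap H)\geq R-b$, that is, $\delta(\cQ,H)\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\gamma=\gamma_\lambda(X)\neq0$. By Lemma \ref{lem:tangent}(3), Proposition \ref{prop:descent} applies with $T_0=0$ and $e=e(\lambda)$ to every $V'\subset V$ of jet rank at least $2$. Start from $V$, which has jet rank $n+1$. After at most $n$ steps we reach a subspace of jet rank at most $1$. Ratios of its non-zero elements are constant, so it has dimension at most $1$. Therefore $N\leq nC\gamma^{e(\lambda)}$, which is the lower bound. Lemma \ref{lem:extremal} gives the matching examples.

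Lemma \ref{lem:upper} gives $e\leq e_+$. Every box has $S\leq b(\ell-R)$, so $\min\{R,S\}/b\leq\min\{R,\ell-R\}\leq\lfloor\ell/2\rfloor$. For a box with $S\leq R$, comparing Lemma \ref{lem:scroll} with the lower bound gives $e\geq R/(R-S+b)$. Together with Lemma \ref{lem:largeS}, this proves $e\geq e_-$.
\end{proof}

\section{Smooth Varieties}\label{sec:smooth}

For the one-column character in odd dimension $n\geq5$, smoothness improves the bound of Theorem \ref{thm:main}. The reason is the following parity statement. Its proof is an infinitesimal variant of Ein's argument \cite{Ein} on the normal bundles of contact loci.

\begin{lemma}\label{lem:parity}
In Setting \ref{setting}, let $X$ be smooth and $\lambda=(1^n)$. Let $\omega$ be the pullback to $X^\circ$ of a non-zero $1$-form on $W$. Suppose that
\begin{enumerate}
\item $\omega$ restricts to zero on every line of $X$ meeting $X^\circ$, and
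\item $\omega_x\in q(T_xF_{\pi(x)})$ for general $x$ and general $q\in\II_x$.
\end{enumerate}
Then $n$ is even.
\end{lemma}

\begin{proof}
Let $s$ be a general point of the cone over the hypersurface $X^*$. Let $x$ be its point of tangency, $q$ its non-degenerate Hessian, and $F$ the fiber of $\pi$ through $x$. Put $v=q^{-1}(\omega_x)$. By (2), $v\in T_xF$. Since $\omega$ vanishes on $T_xF$, the vector $v$ lies in the kernel of $q|_{T_xF}$.

A linear form singular on $F$ at $x$ has its jet in $I_x$. It therefore differs from a form singular on $X$ at $x$ by an element of $V'$ vanishing at $x$, and such an element vanishes on $F$. So $s|_{\overline F}$ is the restriction of a general form singular on $\overline F$ at $x$. By Theorem \ref{thm:bidual}, $v$ is tangent to a line $\Lambda=\Lambda(s)\subset\overline F$. Write its normal bundle in $X$ as $\cN=\cO(1)^p\oplus\cO^{n-1-p}$. We show that $n=2p+2$.

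\textbf{The inequality $n\geq2p+2$.} By Theorem \ref{thm:free}, the tangent vectors to lines through $x$ form a cone which is smooth of dimension $p+1$ at $v$. Both $q$ and $\omega_x$ vanish on this cone. For an arc $v(\epsilon)$ in it through $v$, differentiating $q(v(\epsilon),v(\epsilon))=0$ twice gives
$$q(v',v')=-q(v,v'')=-\omega_x(v'')=0.$$
So $q$ has an isotropic subspace of dimension $p+1$, and $n\geq2p+2$.

\textbf{The inequality $n\leq2p+2$.} Let $\xi(\tau,\epsilon)$ parametrize, near $x$, a family of lines deforming $\Lambda$. By (1), $\xi^*\omega=f\,d\epsilon$ for some function $f$. At $\epsilon=0$ we have $\partial_\tau f=d\omega(\partial_\tau\xi,\partial_\epsilon\xi)=0$, because $\Lambda$ lies in a fiber of $\pi$. Thus $\omega$ pairs to a constant with every global section of $\cN$. As $\cN$ is globally generated, $\omega|_\Lambda$ extends to a section $\sigma\in H^0(\cN^*)$. A non-zero section of $\cN^*$ vanishes nowhere. So $\cK=\ker\sigma\subset\cN$ is a subbundle of rank $n-2$ and degree $p$.

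The form $s$ vanishes on $\Lambda$, and $ds\in H^0(\cN^*(1))$ vanishes at $x$. Hence $ds$ is a linear form times a section of $\cN^*$. The value of this section at $x$ is proportional to $q(v)=\omega_x$, so the section is proportional to $\sigma$. Thus $ds$ is a multiple of $\omega$ along $\Lambda(s)$. The same holds for all nearby $s$ in the cone over $X^*$.

Let $V_\Lambda$ be the space of linear forms vanishing on $\Lambda$, and let $g\in V_\Lambda$. By Theorem \ref{thm:bidual}, $g$ is the velocity of an arc $s_\epsilon$ through $s$ in the cone over $X^*$. The lines $\Lambda(s_\epsilon)$ define a section $\nu_g\in H^0(\cN)$, linear in $g$. Parametrize these lines by $\xi(\tau,\epsilon)$ in local coordinates near $x$. For some function $a$ we have
$$s_\epsilon(\xi)=0,\qquad (ds_\epsilon)_\xi=a(\tau,\epsilon)\,\omega_\xi.$$
Differentiating the first identity in $\epsilon$ shows that $\nu_g\in H^0(\cK)$. Differentiating the second gives
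$$dg\equiv\beta(\partial_\epsilon\xi)\pmod\omega,\qquad\text{where }\beta=a(\tau,0)\,\nabla\omega-\nabla^2s$$
and $\nabla$ denotes differentiation in the local coordinates. The matrix $\beta$ does not depend on $g$. Differentiating in $\tau$ gives $\beta(\partial_\tau\xi)\equiv0\pmod\omega$, so $\beta$ descends to $\cN$.

We now have two maps of bundles on $\Lambda$:
$$\nu:V_\Lambda\otimes\cO\to\cK,\qquad d:V_\Lambda\otimes\cO\to(\cN^*/\sigma)(1)=\cK^*(1).$$
The second is surjective, and near $x$ it factors through the first. The targets have equal rank, so the two kernels agree generically. Being saturated, they agree everywhere. Hence $\nu$ induces an injection $\cK^*(1)\to\cK$. Comparing degrees gives $n-2-p\leq p$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $X$ is smooth of odd dimension $n\geq3$ and $X^*$ is a hypersurface, then $N\leq C(\deg X^*)^{(n+1)/4}$.
\end{proposition}

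\begin{proof}
Take $\lambda=(1^n)$. As in the proof of Theorem \ref{thm:main}, it suffices to check the hypotheses of Proposition \ref{prop:descent} with $e=(n+1)/4$ for every $V'$.

Shrink $X^\circ$ so that Theorem \ref{thm:free} holds at all its points. Let $T_0\subset T_yW$ be spanned by the images of the tangent vectors to lines at points of $F_y$. On such a line $\Lambda$ we have $h^0(P|_\Lambda)\leq h^0(\Omega_X(1)|_\Lambda)+2\leq2n$. This gives hypothesis (1).

Consider the covectors in $T_0^\perp$ that lie in $q(T_xF_y)$ for general $x\in F_y$ and general $q\in\II_x$. After shrinking $W$, they form a subbundle of $T^*W$. By Lemma \ref{lem:parity}, this subbundle is zero.

Let $H\subset T_0^\perp$ have dimension $h\geq1$, and let $k=\dim(H\cap q(T_xF_y))$ for general $x$ and $q$. We have just shown that $k\leq h-1$. Also $k\leq n-w\leq n-h$. By Lemma \ref{lem:tangent}(2), $H\cap T_\alpha^\perp=H\cap q(U)$, where $U$ is a general hyperplane in $T_xF_y$, or $U=0$ if $w=n$. So $\dim H|_{T_\alpha}=h$ if $k=0$. Otherwise,
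$$\dim H|_{T_\alpha}=h-k+1\geq\max\{2,\ 2h-n+1\}\geq\frac{4h}{n+1}.$$
For the last inequality, use the first entry when $h\leq(n+1)/2$ and the second when $h\geq(n+1)/2$. This gives hypothesis (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
(1) We have $e_+>1$ exactly when some box has both $S>b$ and $R>b$. A box $(r,c)$ has $S>b$ exactly when $r<\ell$ and $c\leq\lambda_{r+1}$. Among these boxes in row $r$, the least value of $b$ is $\lambda_r-\lambda_{r+1}+1$. So \eqref{eq:linear} is equivalent to $e_+=1$, and in that case Theorem \ref{thm:main} gives a linear bound.

Suppose that \eqref{eq:linear} fails, and let $r<\ell$ be the largest index at which it fails. By maximality, $\lambda_{r+2}<\lambda_{r+1}$, with the convention $\lambda_{\ell+1}=0$. The box $(r,\lambda_{r+1})$ therefore has $S=b+1\leq R$. Lemma \ref{lem:scroll} gives smooth varieties with $0<\gamma_\lambda\leq CN^{1-1/R}$.

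(2) For even $n$, the lower bound follows from Theorem \ref{thm:main}. For odd $n$, it is Proposition \ref{prop:odd}. For the upper bounds, apply Lemma \ref{lem:scroll} to the box of $(1^n)$ with $R=\lceil n/2\rceil$, $S=\lfloor n/2\rfloor$ and $b=1$. The exponent $(R-S+b)/R$ is $2/n$ for even $n$ and $4/(n+1)$ for odd $n$.
\end{proof}

\section{Further Questions}\label{sec:questions}

Definition \ref{def:e} reduces the order of growth of every character to a question about spaces of quadrics in $n$ variables. We have a closed formula when $e_-=e_+$. This covers the partitions satisfying \eqref{eq:linear}, all hooks and rectangles, and, by inspection, all partitions of $n\leq7$. For $\lambda=(2,2,2,1,1)$, the two bounds are $3/2$ and $2$.

\begin{problem}
Is $e(\lambda)=e_-(\lambda)$ for every partition $\lambda$?
\end{problem}

By Lemma \ref{lem:scroll}, smooth varieties attain the order $N^{1/e(\lambda)}$ whenever $e_+$ is attained at a box with $S=R$. This includes hooks and rectangles with an even number of rows. Proposition \ref{prop:odd} shows that they do not always attain it.

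\begin{problem}
For each $\lambda$ violating \eqref{eq:linear}, do the complete intersections in scrolls of Lemma \ref{lem:scroll} give the least order of growth of $\gamma_\lambda$ among smooth varieties?
\end{problem}

Finally, the exact form of the question in \cite{CP} remains. For the one-column character in dimension $2k$ there is a natural candidate. The scroll of $\cO(a)\oplus\cO(1)^{\oplus k}$ over $\P^k$ has a dual hypersurface of degree $ka+1$, namely the resultant of $k$ linear forms and one form of degree $a$. It spans a space of dimension $N=\binom{a+k}{k}+k(k+1)-1$.

\begin{problem}
For $k\geq2$ and large $a$, is this scroll the only smooth non-degenerate $2k$-fold in $\P^N$ with a dual hypersurface of degree at most $ka+1$?
\end{problem}

\end{document}
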